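# Projectivity of Hopf algebras over Hopf subalgebras: arbitrary base rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Hai and Hung proved that a projective Hopf algebra $B$ over a Dedekind ring is projective over a saturated normal Hopf subalgebra $A$, provided that $A$ is finite *and* $B$ has a nonzero integral. We show that either hypothesis alone suffices. For finite $A$, the base can be any commutative ring. If $B$ has enough integrals, the base can be any Noetherian ring. Without normality, we give a necessary and sufficient criterion for projectivity in terms of closed fibres. We also prove a freeness theorem, which answers a question of the same authors.

## 1. Introduction

Throughout, $R$ is a nonzero commutative ring and $B$ is a Hopf $R$-algebra that is **projective as an $R$-module**. Its antipode $S$ is not assumed bijective. We fix a Hopf subalgebra $A\subset B$ that is **pure**, meaning that $B/A$ is $R$-flat. Over a Dedekind domain, pure means saturated.

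The subalgebra $A$ is *normal* if it is stable under both adjoint actions of $B$. A *closed fibre* is an inclusion $A_k\subset B_k$ obtained by tensoring with $k=R/\mathfrak m$, where $\mathfrak m$ is a maximal ideal.

A *left integral* is a linear map $\lambda:B\to R$ with $b_1\lambda(b_2)=\lambda(b)1$. We say that $B$ has *enough integrals* if the values of its left integrals generate the unit ideal of $R$ (cf. [SS], [DHH]). Over a field or a Dedekind domain, this just means that a nonzero left integral $\lambda$ exists: multiply $\lambda$ by the elements of the fractional ideal $\lambda(B)^{-1}$.

### Previous results

Over a field, the following are known.

- $B$ is free over a finite-dimensional $A$ if $B$ is finite-dimensional (Nichols–Zoeller [NZ]), if $A$ is normal (Schneider [Sc2]), or if $B$ is weakly finite (Skryabin [Sk1, Theorem 6.1]).
- $B$ is faithfully flat over every $A$ if $B$ is commutative or cocommutative [Ta1], cosemisimple [Ch], or Noetherian and residually finite-dimensional [Sk2].
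- $B$ is faithfully flat over $A$ if $A$ is a bimodule direct summand [Ch, Bi]. A one-sided summand suffices if $B$ is residually finite-dimensional and has an Artinian classical quotient ring [Sk5, Theorem 9.3].
- Flatness can fail even for finite-dimensional $A$ (Skryabin [Sk4]).

Over a local ring, Schneider proved freeness when $B$ has finite rank [Sc1, Remark 2.1]. For $B$ of infinite rank over a ring, the best result known to us is the following.

> **Theorem** (Duong–Hai–Hung [DHH, Theorem 5.7]). Suppose that $R$ is Dedekind, that $A$ is normal and $R$-finite, and that $B$ has a nonzero left integral. Then $B$ is a projective right $A$-module.

The introduction of [DHH] leaves open whether the integral is needed. Question 3.6 there asks when $B$ is projective or free over a finite normal $A$ if $R$ is a discrete valuation ring.

### New results

Consider two conditions.

- **(F)** $A$ is finitely generated as an $R$-module.
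- **(I)** $B$ has enough integrals, and either $R$ is Noetherian or $A$ is a countably generated direct summand of the $R$-module $B$.

**Theorem A.** *Suppose that $A$ is normal and that* (F) ***or*** (I) *holds. Then $B$ is projective as a left and as a right $A$-module, and on each side $A$ is a direct summand of $B$.*

Case (F) removes both the integral and the Dedekind hypothesis from the theorem of [DHH]. Case (I) removes the finiteness of $A$. To our knowledge it is new even over a field, where it says that a co-Frobenius Hopf algebra is a projective generator over each normal Hopf subalgebra.

The next theorem does not assume normality.

**Theorem B.**

1. *Assume* (F) *or* (I). *Then $A$ is a direct summand of the right $A$-module $B$. Moreover, $B$ is right $A$-projective if and only if $B_k$ is right $A_k$-flat for every closed fibre.*
2. *Assume only that $A$ is countably generated as an $R$-module. Then $B$ is right $A$-projective if and only if every closed fibre is right flat and $A$ is a direct summand of the right $A$-module $B$.*
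3. *If $R$ is Dedekind, then $A$ is such a direct summand if and only if $\operatorname{Hom}_A(B,A)\ne0$.*

Part 1 transfers the results over fields to rings. For example, $B$ is $A$-projective under (F) if all $B_k$ are weakly finite, in particular if $B$ is a Noetherian ring. It is $A$-projective under (I) if all $B_k$ are cosemisimple or cocommutative.

**Theorem C.** *Assume* (F), *and assume that $B$ is right $A$-projective, for instance that $A$ is normal. Then $B$ is a free right $A$-module in each of the following cases:*

1. *$R$ is local;*
2. *$R$ is Noetherian with connected spectrum, and $B$ is not $R$-finite.*

This answers [DHH, Question 3.6]: over a discrete valuation ring, $B$ is free over every finite saturated normal Hopf subalgebra. Saturation is necessary, since freeness forces $A_k\to B_k$ to be injective.

Theorems B and C also hold with left and right interchanged. Section 7 shows that several of the remaining hypotheses cannot be dropped.

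### Method

We first find a single $A$-linear retraction $B\to A$ (Section 2). A simplicity property of the closed fibres (Section 3) then yields enough maps $B\to A$ to split $B\otimes A\to B$ on any given finite subset (Section 4). A dévissage gives projectivity (Sections 5 and 6).

The splitting formula is Doi's [Do], and the dévissage follows the pattern of Kaplansky [Ka]. Over a field, the passage from "normal and a direct summand" to faithful flatness is implicit in the work of Doi and Takeuchi; see the account in [Sk3].

### Conventions

We write $\otimes=\otimes_R$ and $B^*=\operatorname{Hom}_R(B,R)$, and use Sweedler notation without summation signs. Unless stated otherwise, $A$-modules are right modules. We use three elementary facts.

- **(P1)** For any $R$-module $Y$, an element of $Y\otimes B$ killed by $1\otimes\xi$ for all $\xi\in B^*$ is zero.
- **(P2)** Every finite subset of $B$ lies in an $R$-finite submodule $V$ with $\Delta V\subset V\otimes B$. The same holds with $\Delta V\subset B\otimes V$.
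- **(P3)** For any $R$-module $Y$, the map $Y\otimes A\to Y\otimes B$ is injective.

Fact (P3) is purity. The other two follow from a dual basis $(b^j,\xi_j)$ of $B$. For (P2), the sum $\Delta b=\sum_j b_1\xi_j(b_2)\otimes b^j$ is finite, so $\{b_1\xi(b_2):\xi\in B^*\}$ is an $R$-finite subcomodule containing $b$.

Put $A^+=A\cap\ker\varepsilon$ and
$$C=B/BA^+=B\otimes_AR.$$
This is a quotient coalgebra of $B$ and a left $B$-module. We write $\bar b$ for the class of $b$. We identify $C^*$ with the convolution subalgebra
$$\{u\in B^*:u(ba)=u(b)\varepsilon(a)\text{ for all }b\in B,\ a\in A\}.$$
Each $u\in C^*$ induces a functional on $C_k=B_k/B_kA_k^+$, also denoted $u$. We do not assume that $C$ is $R$-flat.

## 2. Retractions

**Lemma 2.1.** *The set $T=\{\psi(1):\psi\in\operatorname{Hom}_A(B,A)\}$ contains all values of all $A$-linear maps $B\to A$. It equals $\mathfrak tA$, where $\mathfrak t=\varepsilon(T)$. Consequently, $A$ is a direct summand of the $A$-module $B$ in each of the following cases:*

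1. *for every maximal ideal $\mathfrak m$, some $A$-linear $\psi:B\to A$ has $\psi(B)\not\subset\mathfrak mA$;*
2. *$B$ is $A$-projective;*
3. *$R$ is Dedekind and $\operatorname{Hom}_A(B,A)\neq0$.*

*Proof.* If $\psi$ is $A$-linear, so is $b\mapsto\psi(xb)$ for each $x\in B$. Thus $T$ contains all values, and it is a right ideal of $A$.

For $\xi\in B^*$, define
$$\psi'(b)=\psi(b_1)_1\,\xi\big(\psi(b_1)_2S(b_2)\big).$$
Then
$$\psi'(ba)=\psi(b_1)_1a_1\,\xi\big(\psi(b_1)_2a_2S(a_3)S(b_2)\big)=\psi'(b)a.$$
Evaluating at $1$ gives $(1\otimes\xi)\Delta t\in T$ for every $t\in T$. By (P1), the image of $\Delta t$ in $(A/T)\otimes B$ is zero. By (P3), so is its image in $(A/T)\otimes A$.

Hence $\Delta t=\sum t_i\otimes a_i$ with $t_i\in T$ and $a_i\in A$. It follows that
$$t=\sum\varepsilon(t_i)a_i\in\mathfrak tA,\qquad \varepsilon(t)1=\sum t_iS(a_i)\in T.$$
This proves $T=\mathfrak tA$. If $\mathfrak t=R$, some $\psi$ has $\psi(1)=1$ and is therefore a retraction.

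In case 1, $\mathfrak t$ lies in no maximal ideal. In case 2, a dual basis gives $1=\sum b_i\psi_i(1)$, and applying $\varepsilon$ gives $1\in\mathfrak t$. In case 3 we have $\mathfrak t\ne0$. For $r\in\mathfrak t^{-1}$, each $r\psi$ still takes values in $A$, so $R=\mathfrak t^{-1}\mathfrak t\subset\mathfrak t$. ∎

**Lemma 2.2.** *Under* (F), *$A$ is a direct summand of the $A$-module $B$.*

*Proof.* A finitely generated pure submodule of a projective module is a direct summand, so $A$ is finitely generated projective over $R$. By Pareigis [Pa], the module
$$\{t\in A:ta=\varepsilon(a)t\text{ for all }a\in A\}$$
is then a rank one direct summand of the $R$-module $A$. Given $\mathfrak m$, choose such a $t$ outside $\mathfrak mA$. The map $b\mapsto\varepsilon(b)t$ is $A$-linear, so Lemma 2.1(1) applies. ∎

Now let $\lambda$ be a left integral on $B$. The defining identity, applied to $xS(b_1)$ and multiplied on the right by $b_2$, gives
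$$\lambda(xS(b_1))\,b_2=x_1\,\lambda(x_2S(b))\qquad(x,b\in B).\tag{1}$$

If $\lambda$ is nonzero modulo $\mathfrak m$, then $B_k$ has a nonzero integral. Its antipode is therefore bijective [Ra, Proposition 2], and $\lambda S$ is also nonzero modulo $\mathfrak m$. By (1) with $x=1$, the map $\lambda S$ is a right integral. Thus (I) is preserved on passing to $B^{\mathrm{op,cop}}$. The same is clear for (F) and for normality, so **it suffices to prove our theorems for right modules**.

The next proof adapts the classical Hopf module argument for integrals, due to Larson and Sweedler.

**Lemma 2.3.** *Assume* (I). *For every maximal ideal $\mathfrak m$, there is a right $A$-linear, right $B$-colinear map $E:B\to A$ with $\varepsilon E(B)\not\subset\mathfrak m$. In particular, $A$ is a direct summand of the $A$-module $B$.*

*Proof.* Choose a left integral $\lambda$ that is nonzero modulo $\mathfrak m$. For $a\in A$, put $\ell_a(b)=\lambda(aS(b))$. Then
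$$\ell_a(bx)=\ell_{aS(x)}(b)\ \ (x\in A),\qquad \ell_a(b_1)b_2=a_1\ell_{a_2}(b)\in A,\tag{2}$$
and $\ell_1(B)\not\subset\mathfrak m$. Let $N=\bigcap_a\ker\ell_a$ and $M=B/N$. By (2), $M$ is an $A$-module.

We claim that for $Y=B$ and for $Y=B/A$, the maps $\ell_a\otimes1:M\otimes Y\to Y$ have zero common kernel.

This is clear when $Y$ is projective, which covers the case where $A$ is an $R$-summand. Suppose instead that $R$ is Noetherian, and let $M'\subset M$ be $R$-finite. The restrictions of the $\ell_a$ span a finitely generated submodule of $\operatorname{Hom}_R(M',R)$. Finitely many of them therefore embed $M'$ in some $R^n$. As $Y$ is flat, $M'\otimes Y\to Y^n$ is injective. Every element of $M\otimes Y$ comes from some $M'\otimes Y$, which proves the claim.

By (2) and the claim for $Y=B$, the comultiplication induces a coaction $M\to M\otimes B$. By (2) and the claim for $Y=B/A$, this coaction takes values in $M\otimes A$. So $M$ is a Hopf module over $A$.

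The fundamental theorem of Hopf modules holds over any commutative ring [BW, §15]. It says that multiplication $M^{\mathrm{co}A}\otimes A\to M$ is an isomorphism of Hopf modules. Since $\ell_1(M)\not\subset\mathfrak m$, there are $m\in M^{\mathrm{co}A}$ and $x\in A$ with $\ell_{S(x)}(m)=\ell_1(mx)\notin\mathfrak m$. The composite
$$E:\ B\twoheadrightarrow M\cong M^{\mathrm{co}A}\otimes A\xrightarrow{\ \ell_{S(x)}\otimes1\ }A$$
has the required properties. The last assertion follows from Lemma 2.1(1). ∎

## 3. The closed fibres

Normality and fibrewise flatness enter the proofs only through the following condition.

**(S)** For every closed fibre, the only $B_k$-submodules $D\subset C_k$ with $\Delta D\subset C_k\otimes D$ are $0$ and $C_k$.

**Lemma 3.1.** *Condition* (S) *holds if $A$ is normal. It also holds if $B_k$ is right $A_k$-flat for every closed fibre.*

*Proof.* We may assume that $R=k$ is a field. Let $D\ne C$ be as in (S). Since $\bar1$ generates the $B$-module $C$, we have $\bar1\notin D$. Thus
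$$j:k\to C/D,\qquad 1\mapsto\bar1+D,$$
is an injective map of left $A$-modules, where $A$ acts on $k$ through $\varepsilon$.

We claim that $B\otimes_Aj$ is injective. This is clear if $B$ is flat. If $A$ is normal, the identity $ab=b_1\big(S(b_2)ab_3\big)$ shows that $A^+B\subset BA^+$. Then $A$ acts on $C/D$ through $\varepsilon$, so $j$ splits $A$-linearly and the claim again holds.

For every left $B$-module $W$, there is the canonical isomorphism (cf. [Ta2])
$$B\otimes_AW\to C\otimes W,\qquad b\otimes w\mapsto\overline{b_1}\otimes b_2w,$$
with inverse $\bar b\otimes w\mapsto b_1\otimes S(b_2)w$. For $W=C/D$, it identifies $B\otimes_Aj$ with
$$C\to C\otimes C/D,\qquad c\mapsto c_1\otimes(c_2+D).$$
This map is injective and kills $D$. Hence $D=0$. ∎

## 4. Splitting on finite subsets

A *relative Hopf module* is a right $A$-module and right $B$-comodule $M$ whose coaction satisfies $\rho(ma)=m_0a_1\otimes m_1a_2$. An example is $B$ itself.

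For $\psi\in\operatorname{Hom}_A(B,A)$, define, following Doi,
$$s_\psi:M\to M\otimes A,\qquad s_\psi(m)=m_0S\big(\psi(m_1)_1\big)\otimes\psi(m_1)_2.$$
Let $A$ act on the second factor of $M\otimes A$. Then $s_\psi$ is $A$-linear, because
$$s_\psi(ma)=m_0a_1S(a_2)S\big(\psi(m_1)_1\big)\otimes\psi(m_1)_2a_3=s_\psi(m)a.$$
If $\mu:M\otimes A\to M$ denotes the action, then
$$\mu s_\psi(m)=m_0\,\varepsilon\psi(m_1).\tag{3}$$
So we want maps $\psi$ for which $\varepsilon\psi$ agrees with $\varepsilon$ on prescribed elements. Put
$$J=\{\varepsilon\psi:\psi\in\operatorname{Hom}_A(B,A)\}\subset C^*.$$
This is a left ideal of $C^*$, since $b\mapsto u(b_1)\psi(b_2)$ is $A$-linear for $u\in C^*$.

Call a subset of $C^*$ *fibrewise dense* if, for every closed fibre, its elements have zero common kernel on $C_k$.

**Lemma 4.1.** *If $A$ is a direct summand of the $A$-module $B$ and* (S) *holds, then $J$ is fibrewise dense.*

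*Proof.* Let $D\subset C_k$ be the common kernel of $J$. A retraction $\psi$ has $\varepsilon\psi(1)=1$, so $D\neq C_k$. The set $J$ is stable under $u\mapsto u(x\,\cdot)$ for $x\in B$, so $D$ is a $B_k$-submodule. By (S), it remains to prove that $\Delta D\subset C_k\otimes D$.

Take $M=B$. Since $s_\psi$ is $A$-linear, $(1\otimes\varepsilon)s_\psi$ induces a map
$$\theta_\psi:C\to B,\qquad\theta_\psi(\bar b)=b_1S(\psi(b_2)).$$
We have $\varepsilon\theta_\psi=\varepsilon\psi$. For any $\xi\in B^*$, the map $(\xi\otimes1)s_\psi:B\to A$ is $A$-linear, so $\xi\theta_\psi\in J$. Together with (P1), these two facts give
$$D=\bigcap_\psi\ker(\theta_\psi:C_k\to B_k).$$

Let $\pi:B\to C$ be the projection. For $x\in B$ and $a\in A$ we have $(\pi\otimes1)\Delta(xa)=\overline{x_1}\otimes x_2a$. Therefore
$$(\pi\otimes1)\Delta\,\theta_\psi=(1\otimes\theta_\psi)\Delta.$$
For $c\in D$, it follows that $(1\otimes\theta_\psi)\Delta c=0$ for all $\psi$. Since $k$ is a field, this means that $\Delta c\in C_k\otimes D$. ∎

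The next lemma passes from congruences at closed points to equalities over $R$, with no hypothesis on $R$.

**Lemma 4.2.** *Let $J'\subset C^*$ be a fibrewise dense $R$-submodule that is closed under convolution. For every finite subset $\Sigma\subset B$, some $u\in J'$ agrees with $\varepsilon$ on $\Sigma$.*

*Proof.* By (P2), choose an $R$-finite $V\supset\Sigma$ with $\Delta V\subset V\otimes B$. The algebra $B^*$ acts on $V$ by $u\cdot v=v_1u(v_2)$. Let $J'_V$ be the image of $J'$ in $\operatorname{End}_R(V)$, and put
$$\mathfrak a=\{r\in R:r\,\mathrm{id}_V\in J'_V\}.$$
This is an ideal. It suffices to prove $\mathfrak a=R$, because $u\cdot v=v$ implies $u(v)=\varepsilon(v)$.

Choose generators $v^1,\dots,v^n$ of $V$ and write $\Delta v^i=\sum_jv^j\otimes b_{ji}$. Let $\mathfrak m$ be a maximal ideal. By density, $J'$ maps onto the dual of every finite-dimensional subspace of $C_k$. So some $u\in J'$ satisfies $u(b_{ji})\equiv\varepsilon(b_{ji})\pmod{\mathfrak m}$ for all $i,j$.

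Let $\phi\in J'_V$ be the action of $u$. Then $(1-\phi)V\subset\mathfrak mV$. By the Cayley–Hamilton theorem, $\chi(1-\phi)=0$ for some polynomial $\chi(t)\equiv t^n\pmod{\mathfrak m}$. Hence
$$\chi(1)\,\mathrm{id}_V=\chi(1)\,\mathrm{id}_V-\chi(1-\phi)\in\phi R[\phi]\subset J'_V.$$
Since $\chi(1)\equiv1\pmod{\mathfrak m}$, we get $\mathfrak a\not\subset\mathfrak m$. ∎

Call an $A$-module *locally projective* if each of its finite subsets is fixed pointwise by an endomorphism that factors through a projective module.

**Proposition 4.3.** *Suppose that $A$ is a direct summand of the $A$-module $B$ and that* (S) *holds. Then every $R$-projective relative Hopf module $M$ is a locally projective $A$-module.*

*Proof.* Take finitely many elements $m\in M$ and write each $\rho(m)$ as a finite sum of tensors. By Lemmas 4.1 and 4.2, some $\varepsilon\psi$ agrees with $\varepsilon$ on all the second factors. By (3), $\mu s_\psi$ fixes the given elements. It factors through $M\otimes A$, which is $A$-projective. ∎

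## 5. From local projectivity to projectivity

This section is pure module theory. We use the standard fact that a module is projective if it is the union of a continuous well-ordered chain of submodules, starting at $0$, with projective successive quotients.

**Lemma 5.1.** *A countably generated locally projective module $M$ is projective.*

*Proof.* This is well known, and we recall the argument. Let $x_1,x_2,\dots$ generate $M$, and let $\mu:P\to M$ be a surjection with $P$ free. Every finite subset of $M$ is fixed by $\mu s'$ for some $s':M\to P$.

Put $s_0=0$. Given $s_{n-1}$, choose $s'$ such that $\mu s'$ fixes $(1-\mu s_{n-1})x_n$, and set
$$s_n=s_{n-1}+s'(1-\mu s_{n-1}).$$
Then $1-\mu s_n=(1-\mu s')(1-\mu s_{n-1})$. By induction this kills $x_1,\dots,x_n$, and $s_n$ agrees with $s_{n-1}$ on $x_1,\dots,x_{n-1}$. So the $s_n$ stabilize pointwise to a section of $\mu$. ∎

**Lemma 5.2.** *Let $R$ be Noetherian, let $X$ be an $A$-module, and let $\mathcal E\subset\operatorname{End}_A(X)$ be a unital $R$-subalgebra. Suppose that:*

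1. *$\mathcal Ex$ is $R$-finite for every $x\in X$;*
2. *each finite subset of $X$ is fixed by an element of $\mathcal E$ that factors through a finitely generated free $A$-module.*

*Then $X$ is $A$-projective.*

*Proof.* Call an $A$-submodule $N\subset X$ *admissible* if $\mathcal EN\subset N$ and each finite subset of $N$ is fixed by some $e\in\mathcal E$ with $eX\subset N$. The zero submodule is admissible, and so is the union of a chain of admissible submodules.

*Step 1: a sum of two admissible submodules $N,N'$ is admissible.* Take finitely many elements $n_i+n_i'$ with $n_i\in N$ and $n_i'\in N'$. Choose $e$ with image in $N$ that fixes the $n_i$. Choose $e'$ with image in $N'$ that fixes the elements $(1-e)n_i'\in N'$. Then $e+e'(1-e)$ fixes every $n_i+n'_i$ and has image in $N+N'$.

*Step 2: each $x\in X$ lies in a projective admissible submodule $P_x$.* We construct $R$-finite, $\mathcal E$-stable submodules $V_1\subset V_2\subset\cdots$, starting with $V_1=\mathcal Ex$.

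Given $V_n$, choose $f_n\in\mathcal E$ that fixes $V_n$ and factors as $X\to A^r\to X$. By hypothesis 1, we can choose $V_{n+1}\supset V_n$ containing the images of the basis vectors of $A^r$.

Put $P_x=\bigcup_nV_nA$. The maps $f_n$ show that $P_x$ is admissible and locally projective. By Lemma 5.1 it is projective.

*Step 3: if $N$ is admissible, then $P_x/(P_x\cap N)$ is projective.* Since $R$ is Noetherian, $V_n\cap N$ is $R$-finite. Choose $e_n\in\mathcal E$ that fixes it and has $e_nX\subset N$. Put
$$q_n=(1-e_1)(1-e_2)\cdots(1-e_n).$$
For $v\in V_n$ we have $e_{n+1}v\in V_n\cap N$. Hence $(1-e_n)e_{n+1}v=0$, and so $q_{n+1}v=q_nv$. The $q_n$ therefore stabilize pointwise to an $A$-linear map $q:P_x\to P_x$. It satisfies $q(w)\equiv w\pmod{P_x\cap N}$.

We show that $q$ kills $P_x\cap N$. Let $w=\sum v_ia_i\in N$, with $v_i\in V_n$ and $a_i\in A$. Choose $e\in\mathcal E$ with $ew=w$ and $eX\subset N$. Then $w=\sum(ev_i)a_i$ with $ev_i\in V_n\cap N$. Thus $(1-e_n)w=0$, and $q(w)=q_n(w)=0$.

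So $q$ induces a section of $P_x\to P_x/(P_x\cap N)$, which proves Step 3.

Finally, well-order $X=\{x_\alpha\}$. Put $N_0=0$ and $N_{\alpha+1}=N_\alpha+P_{x_\alpha}$, and take unions at limit ordinals. All $N_\alpha$ are admissible by Steps 1 and 2. The successive quotients are projective by Step 3. ∎

## 6. Proofs of the theorems

**Proposition 6.1.** *Suppose that $A$ is a direct summand of the $A$-module $B$ and that* (S) *holds. Then $B$ is $A$-projective in each of the following cases:*

1. *$A$ is countably generated as an $R$-module;*
2. *$R$ is Noetherian and $B$ has enough integrals.*

*Proof of 1.* By Kaplansky [Ka], $B=\bigoplus_{i\in\Lambda}P_i$, with each $P_i$ a countably generated projective $R$-module. Call $\Lambda'\subset\Lambda$ *closed* if $B(\Lambda')=\bigoplus_{i\in\Lambda'}P_i$ is a right $A$-submodule and a right $B$-subcomodule. Unions of closed sets are closed.

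For each $i$, the $R$-modules $P_iA$ and $\Delta(P_i)$ are countably generated. So there is a countable $\Lambda'$ with
$$P_iA\subset B(\Lambda'),\qquad\Delta(P_i)\subset B(\Lambda')\otimes B.$$
Iterating countably often shows that $i$ lies in a countable closed set.

Hence $\Lambda$ is the union of a continuous well-ordered chain of closed sets $\Lambda_\alpha$, starting at $\varnothing$, with countable successive differences. Each $B(\Lambda_{\alpha+1})/B(\Lambda_\alpha)$ is a countably generated, $R$-projective relative Hopf module. It is $A$-projective by Proposition 4.3 and Lemma 5.1. Thus $B$ is $A$-projective.

*Proof of 2.* For $u\in C^*$, the map $L_u(b)=u(b_1)b_2$ is an $A$-linear endomorphism of $B$, and $L_uL_v=L_{v*u}$. We apply Lemma 5.2 to $X=B$ and $\mathcal E=\{L_u:u\in C^*\}$. Its first hypothesis follows from (P2).

Let $J_0$ be the set of $u\in C^*$ for which $L_u$ factors through a finitely generated free $A$-module. This is a two-sided ideal of $C^*$. We show that it is fibrewise dense. Let $D\subset C_k$ be its common kernel.

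- *$D\neq C_k$.* Take $E$ from Lemma 2.3. Colinearity gives $E(b)=\varepsilon E(b_1)b_2$, so $L_{\varepsilon E}$ factors through $A$. Thus $\varepsilon E\in J_0$, and it is nonzero modulo $\mathfrak m$.

- *$D$ is a $B_k$-submodule.* For $u\in J_0$ and $y\in B$, put $u^y(b)=u(S(y)b)$. Then
$$y_1L_u(S(y_2)b)=u(S(y_3)b_1)\,y_1S(y_2)b_2=L_{u^y}(b).$$
Left multiplications are $A$-linear, so $u^y\in J_0$. Thus $D$ is stable under $S(B_k)$, which equals $B_k$ by Radford's theorem.

- *$\Delta D\subset C_k\otimes D$.* For $c\in D$, $u\in J_0$ and $v\in J$, we have $v(c_1u(c_2))=(v*u)(c)=0$. By Lemma 4.1, $c_1u(c_2)=0$. This holds for all $u\in J_0$, which gives the inclusion.

By (S), $D=0$. Given finitely many $b\in B$, Lemma 4.2 now provides $u\in J_0$ that agrees with $\varepsilon$ on the first tensor factors of all the $\Delta b$. Then $L_u$ fixes these $b$. This is the second hypothesis of Lemma 5.2. ∎

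**Proof of Theorem A.** By Lemma 2.2 or 2.3, $A$ is a direct summand of the right $A$-module $B$. Condition (S) holds by Lemma 3.1. Under (F) or (I), one of the two cases of Proposition 6.1 applies. The statements for left modules follow by passing to $B^{\mathrm{op,cop}}$. ∎

**Proof of Theorem B.** If $B$ is $A$-projective, then its closed fibres are flat, and $A$ is a direct summand by Lemma 2.1(2).

Conversely, flatness of the closed fibres gives (S) by Lemma 3.1. Part 2 now follows from Proposition 6.1(1). Part 1 follows from Lemmas 2.2 and 2.3 and Proposition 6.1. The nontrivial direction of part 3 is Lemma 2.1(3). ∎

**Proof of Theorem C.** We use the following published results.

- A Hopf algebra over a field that is a projective generator over a finite-dimensional Hopf subalgebra is free over it ([Sc2, Theorem 2.4]; see also [Sk4, Lemma 1.2]).
- Projective modules over a local ring are free [Ka]. Over a commutative Noetherian ring with connected spectrum, every projective module that is not finitely generated is free [Ba, §4].
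- Let $\Gamma$ be a ring that is Noetherian modulo its Jacobson radical, and let $\kappa$ be an infinite cardinal. Let $P$ be a projective $\Gamma$-module generated by $\kappa$ elements. If $P/P\mathfrak A$ requires $\kappa$ generators for every proper two-sided ideal $\mathfrak A$, then $P$ is free [Ba, Corollary 3.2].

By Lemma 2.1(2), $B$ is a projective generator over $A$. So every $B_k$ is free over $A_k$. In both cases of the theorem, $B$ is a free $R$-module, say of rank $\kappa$.

If $\kappa$ is finite, then $R$ is local. Lift an $A_k$-basis of $B_k$ to obtain an $A$-linear map $A^n\to B$. This is a map of finite free $R$-modules that is bijective modulo $\mathfrak m$, hence bijective.

Let $\kappa$ be infinite. Then $B_k\cong A_k^{(\kappa)}$ for every closed fibre. The ring $A$ is Noetherian modulo its radical: in case 2 it is Noetherian, and in case 1 its radical contains $\mathfrak mA$.

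Let $\mathfrak A$ be a proper two-sided ideal of $A$. By Nakayama's lemma, $A'=(A/\mathfrak A)_k$ is nonzero for some closed fibre. The module $B/B\mathfrak A$ surjects onto
$$B_k\otimes_{A_k}A'\cong A'^{(\kappa)},$$
which requires $\kappa$ generators. By Bass's theorem, $B$ is free over $A$. ∎

## 7. Sharpness

**Example 7.1 (normality alone is not enough).** Let $R$ be a discrete valuation ring of characteristic $p$ with uniformizer $\varpi$. Let $B=R[x]$ with $x$ primitive, and let $A=R[x-\varpi x^p]$. The map $A_k\to B_k$ is bijective, so $A$ is pure and the closed fibre is flat. However,
$$C=R[x]/(x-\varpi x^p)\cong R\times R[x]/(1-\varpi x^{p-1}).$$
The second factor is nonzero and $\varpi$ is invertible in it. So $C=B\otimes_AR$ is not $R$-projective, and $B$ is not $A$-projective.

Thus one cannot omit both (F) and (I) from Theorem A. Nor can one omit the summand condition from Theorem B(2).

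**Example 7.2 (finiteness alone is not enough).** By [Sk4, Theorem 0.1], every nonsemisimple finite-dimensional Hopf algebra over a field embeds in a Hopf algebra that is not flat over it. So normality cannot be dropped from Theorem A under (F).

**Example 7.3 (the side conditions in (I) are needed).** Let $R=\mathbb Q^{\mathbb N}$, and let $\mathfrak b$ be the ideal of finitely supported sequences. Let $B=R\oplus Rg$ be the group algebra of a group of order two, and put $A=R\oplus\mathfrak bg$. Then $A$ is pure, normal and countably generated, and $B$ has enough integrals. But $A$ is not an $R$-summand. By Lemma 2.1(2), $B$ is not $A$-projective.

Countability cannot be dropped either. Let $\Omega$ be uncountable, let $R=\mathbb Q^\Omega$, and let $\mathfrak c$ be the ideal of countably supported functions. Let $G$ be the group of finite sets of idempotents of $\mathfrak c$, under symmetric difference. For $\gamma\in G$, put $e_\gamma=\prod_{e\in\gamma}e$. Then
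$$B=\bigoplus_{\gamma\in G}Re_\gamma\,\gamma\subset R[G]$$
is an $R$-projective commutative Hopf algebra. The coefficient of the identity of $G$ is an integral taking the value $1$ at $1$.

Decompose $B=A\oplus B'$ according to whether $|\gamma|$ is even or odd. Then $A$ is a normal Hopf subalgebra and an $A$-bimodule summand.

The counit induces a surjection $B'\otimes_AR\to\mathfrak c$. It is also injective. Given $b\in B'$, choose an idempotent $e\in\mathfrak c$ with $eb=b$, and put $h=e\{e\}\in B'$. Then $b=h(hb)$ with $hb\in A$, so $b\otimes1=h\otimes\varepsilon(b)$.

It remains to see that $\mathfrak c$ is not $R$-projective. Suppose that $(x_j,f_j)$ is a dual basis. For each $\omega\in\Omega$, there is an index $j(\omega)$ with $f_{j(\omega)}(1_{\{\omega\}})\ne0$ and $x_{j(\omega)}(\omega)\ne0$. Each $x_j$ has countable support, so $j(\omega)$ takes infinitely many values on some countable set $Z$. Then $f_j(1_Z)\ne0$ for infinitely many $j$, a contradiction. Hence $B$ is not $A$-projective.

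**Example 7.4 (infinite rank is needed in Theorem C(2)).** Let $R$ be a Dedekind domain of characteristic $2$ with a nontrivial invertible module $L$. Make $B=R\oplus L$ a Hopf algebra by declaring $L$ to be square-zero and primitive. Then $B$ is not free over $A=R$.

We do not know whether normality can be dropped from Theorem A under (I). Theorem B(1) reduces this to the question of whether a co-Frobenius Hopf algebra over a field is flat over all its Hopf subalgebras.
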